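# The connection problem for the one-dimensional $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=(|u_x|^{p-2}u_x)_x+f(x,u)$ on an interval with Dirichlet conditions. For $p>2$, Ćwiszewski and Maciejewski found one orbit connecting $0$ with a nonzero equilibrium when the spectral indices $k_0,k_\infty$ of $f$ at zero and at infinity differ. We obtain $2|k_0-k_\infty|$ such orbits, with distinct prescribed nodal types and known direction. This follows from a criterion for $0$ to be connected with a given nodal class. The criterion holds for all $1<p<\infty$, needs no nonresonance or asymptotic homogeneity, and is also necessary when $f$ is locally Lipschitz. If moreover distinct equilibria are never tangent, we determine all heteroclinic connections, without assuming hyperbolicity or dissipativity.

## 1. Introduction

Let $1<p<\infty$, $\phi(s)=|s|^{p-2}s$ and $f\in C([0,l]\times\mathbb R)$. We consider
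$$u_t=(\phi(u_x))_x+f(x,u),\qquad u(t,0)=u(t,l)=0, \tag{1}$$
together with the ordinary differential equation
$$(\phi(w'))'+f(x,w)=0. \tag{2}$$
Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues of the $p$-Laplacian, and put $\lambda_0=-\infty$. We call $f$ *locally Lipschitz* if it is so in $s$, uniformly in $x$.

### Known results

Ćwiszewski and Maciejewski [CM] assume:

**(CM)** $p>2$ and $f$ is locally Lipschitz. The quotient $f(x,s)/\phi(s)$ tends uniformly to continuous functions $f_0$ and $f_\infty$ as $s\to0$ and $|s|\to\infty$, respectively. For some $k_0\ne k_\infty$,
$$\lambda_{k_0}\le f_0\le\lambda_{k_0+1},\qquad \lambda_{k_\infty}\le f_\infty\le\lambda_{k_\infty+1},$$
and each inequality is strict somewhere.

Using the Conley index, they find one entire solution that tends to $0$ at one end and accumulates at a nonzero equilibrium at the other. Neither its direction nor the nodal type of the equilibrium is determined. I know of no stronger result on connecting orbits under (CM).

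The existence of several nodal *equilibria* under eigenvalue-crossing conditions is well known [DM, NT], and no novelty is claimed for it. For degenerate equations of Chafee–Infante type, equilibria, stability and lap numbers are studied in [TY, GB].

For uniformly parabolic dissipative equations with hyperbolic equilibria, the connection problem was solved by Brunovský and Fiedler [BF] and by Fiedler and Rocha [FR]. Wolfrum [W] expressed the answer through *adjacency*, and Lappicy [L] extended it to nondegenerate quasilinear and fully nonlinear equations. These proofs rely on linearization and on the strict dropping of the zero number. Lappicy and Beatriz [LB, §1] list the connection problem for degenerate equations as open.

### Setting

A *profile* is a solution of (2) on $[0,l]$, with $w,\phi(w')\in C^1$ and no boundary conditions. An *equilibrium* is a profile vanishing at $0$ and $l$. Profiles need not be determined by their Cauchy data. We put $\|w\|_{C^1}=\max(\|w\|_\infty,\|w'\|_\infty)$.

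Throughout the paper we assume:

- **(M)** There is a continuous nondecreasing $\beta:\mathbb R\to\mathbb R$ such that $f(x,\cdot)+\beta$ is nondecreasing for every $x$.
- **(G)** Every solution of (2) on a subinterval extends to $[0,l]$.

Where stated, we also use:

- **(Z)** $f(x,0)=0$, and nonzero profiles have only simple zeros.
- **(U)** The difference of two distinct equilibria has only simple zeros in $[0,l]$.

Condition (CM) implies (M), (G) and (Z). Section 2.1 gives sufficient conditions for all four.

Let $X=W_0^{1,p}(0,l)$, $D=\{v\in X:\phi(v')\in H^1\}$ and $Av=-(\phi(v'))'$. A *solution* of (1) on an interval $I$ is a map $u\in C(I;C[0,l])$, bounded in $X$, with $u_t\in L^2_{\rm loc}(I;L^2)$, such that $u(t)\in D$ and $u_t+Au=f(\cdot,u)$ for a.e. $t$.

An *orbit* is a solution on $\mathbb R$. Its limit sets $\alpha(u)$ and $\omega(u)$ are taken in the uniform norm. For locally Lipschitz $f$, monotonicity of $A$ and Gronwall's inequality give forward uniqueness. Hence under (CM) our orbits are full solutions in the sense of [CM].

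A continuous function $v$ *shows* $(m,\sigma)$, where $\sigma=\pm1$, if there are $x_1<\dots<x_m$ with $\sigma(-1)^{i-1}v(x_i)>0$. Let $\nu(v)$ be the supremum of such $m$, with $\nu(0)=0$.

If $0<\nu(v)<\infty$, the domain splits into $\nu(v)$ consecutive intervals on which $v\not\equiv0$ is alternately nonnegative and nonpositive. The *type* of $v$ is then $(\nu(v),\sigma)$, where $\sigma$ is the first sign.

We write $v\preceq y$ if $y$ shows every pair that $v$ shows, and $v\sim y$ if also $y\preceq v$. For finite types, $v\preceq y$ means that $\nu(v)<\nu(y)$ or that the types agree.

Let $S_j^\sigma$ be the set of equilibria of type $(j,\sigma)$. With $\inf\emptyset=\infty$, put
$$c_j^\sigma=\inf\{|v'(0)|:v\in S_j^\sigma\},\qquad \hat S_j^\sigma=\{v\in S_j^\sigma:|v'(0)|=c_j^\sigma\}.$$
An orbit goes *from $0$ to $\hat S_j^\sigma$* if $\alpha(u)=\{0\}$ and $\omega(u)\subset\hat S_j^\sigma$. The opposite direction is defined likewise. Under (U), the set $\hat S_j^\sigma$ has at most one element.

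### New results

**Theorem 1.** *Assume (CM). Let $\min(k_0,k_\infty)<j\le\max(k_0,k_\infty)$ and $\sigma=\pm1$. If $k_0>k_\infty$, there is an orbit from $0$ to $\hat S_j^\sigma$. If $k_0<k_\infty$, there is an orbit from $\hat S_j^\sigma$ to $0$. In either case there is none in the opposite direction. If $f(x,s)\ne0$ for $s\neq0$, each of these $2|k_0-k_\infty|$ orbits converges to a single equilibrium at each end.*

The count is sharp: there may be only $2|k_0-k_\infty|$ nonzero equilibria (Section 7).

To state the general criterion, fix $(j,\sigma)$. A *shot* is a profile with $w(0)=0$ and $\sigma w'(0)>0$, and its *slope* is $|w'(0)|$. A shot is *fast* if it has at least $j$ zeros in $(0,l)$, and *slow* if it has at most $j-1$ zeros in $(0,l]$. Under (Z), the remaining shots are exactly the elements of $S_j^\sigma$.

**Theorem 2.** *Let $1<p<\infty$ and assume (Z).*

*(a) If $0<c_j^\sigma<\infty$, then the shots of slope less than $c_j^\sigma$ are either all fast or all slow. If they are fast, there is an orbit from $0$ to $\hat S_j^\sigma$. If they are slow, there is an orbit from $\hat S_j^\sigma$ to $0$.*

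*(b) Let $f$ be locally Lipschitz. Suppose that one limit set of an orbit is $\{0\}$ and the other meets $S_j^\sigma$. Then $0<c_j^\sigma<\infty$, and the orbit has the direction given in (a).*

One-sided bounds involving a single eigenvalue suffice to apply this. For $m\in C[0,l]$, let $\mu_j(m)$ be the $j$-th Dirichlet eigenvalue of $Av-m\phi(v)=\mu\phi(v)$.

**Theorem 3.** *Let $1<p<\infty$, assume (Z), and let $a,b\in C[0,l]$.*

*(a) Suppose $sf(x,s)\ge a(x)|s|^p$ for small $|s|$, $sf(x,s)\le b(x)|s|^p$ for large $|s|$, and $\mu_j(a)<0<\mu_j(b)$. Then for each $\sigma$ there is an orbit from $0$ to $\hat S_j^\sigma$.*

*(b) If all four inequalities are reversed, then for each $\sigma$ there is an orbit from $\hat S_j^\sigma$ to $0$.*

For example, let $f=\kappa(x)|s|^{q-2}s$ with $0<\kappa\in C^1[0,l]$ and $1<q\ne p$. Then $0$ is connected with every nodal class.

Following Wolfrum, call distinct equilibria $v_0,v_1$ *adjacent* if no equilibrium $z$ satisfies $z-v_0\sim v_1-z\sim v_1-v_0$.

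**Theorem 4.** *Let $1<p<\infty$ and assume (U). Any two adjacent equilibria are joined by a heteroclinic orbit, which runs from the higher energy to the lower. If $f$ is locally Lipschitz, no other pair is joined.*

Here the energy is $E(v)=\int_0^l\big(\frac1p|v'|^p-F(x,v)\big)dx$, where $F(x,s)=\int_0^sf(x,r)\,dr$.

Without (U), we do not prove that the nonzero limit set in Theorems 1–3 is a single point. Neither does [CM].

### Method

We discretize time by Eyre's convex splitting [E]. The resulting map is injective and creates no sign changes, even when the equation degenerates. A Brouwer degree argument on a cube then gives long trajectories in a "nodal order interval" between two equilibria.

Such sets occur in the Conley index argument of [FR]. Combining degree with zero numbers goes back to [BF]. The case of ordered equilibria is analogous to the Dancer–Hess trichotomy [DH].

## 2. Preliminaries

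### 2.1. The hypotheses

Condition (M) holds if, for $s,r$ in bounded sets,
$$|f(x,s)-f(x,r)|\le C\big(|s-r|+|\phi(s)-\phi(r)|\big). \tag{3}$$

Gronwall's inequality for $|w|^p+|w'|^p$ gives (G) if $|f|\le C(1+|s|^{p-1})$. It gives (Z) if $|f|\le C|s|^{p-1}$ near $s=0$.

If $f=\kappa(x)\Psi'(s)$ with $0<\kappa\in C^1[0,l]$, apply it instead to $\frac{p-1}p|w'|^p+\kappa\Psi(w)$, after adding a suitable constant to $\Psi$. This gives (G) if $\Psi$ is bounded below, and (Z) if $\Psi$ has a local minimum at $0$.

The following sufficient condition for (U) is standard, and we include the proof.

**Lemma 5.** *Assume (3) and (Z). If $p>2$, assume also that $f(x,s)\ne0$ for $s\ne0$. Then (U) holds.*

*Proof.* By (Z), it suffices to show that nonzero equilibria $v,w$ with equal Cauchy data at $x_0$ agree near $x_0$. We work on $[x_0,x_0+\eta]$; the left side is analogous. Let $m$ be the maximum of $|w'-v'|$ there, so that $|w-v|\le m(x-x_0)$.

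Let $p\le2$. Then $|\phi(w)-\phi(v)|\le C|v|^{p-2}|w-v|$, and $|v|^{p-2}$ is integrable because the zeros of $v$ are simple. Integrating (2) gives $|\phi(w')-\phi(v')|\le C\eta m$. Also, $\phi^{-1}$ is locally Lipschitz.

Let $p>2$. Then $|\phi(w')-\phi(v')|\le Cm(x-x_0)^2$. Either $v'(x_0)\ne0$ or $f(x_0,v(x_0))\neq0$. So for small $\eta$, the numbers $\phi(v')$ and $\phi(w')$ have the same sign and modulus at least $c(x-x_0)$, with $c>0$. Also, $(\phi^{-1})'(s)\le C/|s|$ for bounded $s$.

In both cases $m\le C\eta m$, so $m=0$ for small $\eta$. ∎

### 2.2. Profiles

Equation (2) is a continuous first-order system for $(w,\phi(w'))$. Kamke's convergence theorem [H, Ch. II, Thm. 3.2] and (G) give:

**(K)** If $w_k$ are profiles and $(w_k(x_k),w_k'(x_k))$ is bounded for some points $x_k$, then a subsequence converges in $C^1$ to a profile.

Thus for each $R>0$ there is $\Gamma(R)\ge R$ such that every profile satisfies
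$$\min_x\max(|w(x)|,|w'(x)|)\le R\quad\Longrightarrow\quad\|w\|_{C^1}\le\Gamma(R). \tag{4}$$

*Truncating at $M$* means replacing $s$ by $\max(-M,\min(s,M))$ in both $f$ and $\beta$. The truncated functions are bounded and satisfy (M) and (G).

If $M>\Gamma(R)$, then (4) also holds for profiles of the truncated equation. Indeed, starting from a point where the minimum is attained, such a profile solves the original equation while $|w|<M$. By (G) and (4), $|w|$ cannot reach $M$.

### 2.3. Types

We use three elementary facts.

**(T1)** Let $v_k\to v$ pointwise. If $v_k\preceq y$ for all $k$, then $v\preceq y$. If $\nu(v)<\infty$, then $v\preceq v_k$ for large $k$.

**(T2)** Let $v_k\to v$ in $C^1$, where $v$ has only simple zeros and $v_k=v$ at both endpoints. Then for large $k$, the function $v_k$ has only simple zeros and $v_k\sim v$.

**(T3)** Let $w\in C^1[0,l]$ satisfy $\max(|w|,|w'|)\ge R$ everywhere. If $y\in X$ and $\|y\|_\infty,\|y'\|_\infty<R$, then $w-y\sim w$.

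To see (T3), consider a component of $\{|w|<R\}$. There $w$ and $w-y$ are strictly monotone, and they have equal signs at its endpoints. Outside these components their signs agree.

### 2.4. Compactness and limit sets

The operator $A$ is the subdifferential in $L^2$ of $\frac1p\int|v'|^p$, so it is maximal monotone. The chain rule [B, Lemme 3.3] shows that every solution satisfies
$$E(u(s))-E(u(t))=\int_s^t\|u_t\|_2^2. \tag{5}$$

The set $D_R=\{v\in D:\|Av\|_2\le R\}$ is compact in $C^1$. Indeed, $v'$ vanishes somewhere, so $\phi(v')$ is bounded in $H^1$. Closed balls of $X$ are compact in $C[0,l]$, so on them the $L^2$ and uniform metrics are uniformly equivalent.

**Lemma 6.** *Let $I$ be $\mathbb R$ or a closed half-line. Let $U_k,V_k$ be measurable maps into a fixed ball of $X$, defined on each compact interval $J\subset I$ for large $k$. Suppose that on each $J$ we have $U_k(t)\in D$ a.e., the maps $V_k$ are continuous into $L^2$ and bounded in $H^1(J;L^2)$, and*
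$$U_k-V_k\to0,\qquad \partial_tV_k+AU_k-f(\cdot,U_k)\to0\quad\text{uniformly.}$$
*Then a subsequence of $U_k$ converges to a solution $u$ locally uniformly, and $U_k(t)\to u(t)$ in $C^1$ for a.e. $t$.*

*Proof.* By Arzelà–Ascoli, a subsequence of $V_k$, and hence of $U_k$, converges locally uniformly to some $u$. Then $AU_k\rightharpoonup f(\cdot,u)-u_t$ in $L^2(J;L^2)$. The operator induced by $A$ on this space is maximal monotone, so its graph is strongly-weakly closed. Thus $u$ is a solution.

Outside a subset of $J$ of measure at most $C/R^2$, both $U_k(t)$ and $u(t)$ lie in $D_R$. On $D_R$ the uniform and $C^1$ metrics are uniformly equivalent. Hence $\|U_k(t)-u(t)\|_{C^1}\to0$ in measure on $J$, and a diagonal subsequence converges a.e. ∎

**Lemma 7.** *Let $u$ be an orbit and let $\mathcal T\subset\mathbb R$ have full measure. The sets $\alpha(u)$ and $\omega(u)$ are nonempty, connected, and consist of equilibria. Each of their elements is a $C^1$ limit of $u(t_k)$, where $t_k\in\mathcal T$ tends to $-\infty$ or $+\infty$, respectively. If $u$ is nonconstant, then $E$ is strictly larger on $\alpha(u)$ than on $\omega(u)$.*

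*Proof.* The limit sets are nonempty and connected because $u(\mathbb R)$ is precompact in $C[0,l]$. By (5), $u_t\in L^2(\mathbb R;L^2)$.

Let $u(s_k)\to z$ with $s_k\to\pm\infty$, and apply Lemma 6 to $U_k=V_k=u(\cdot+s_k)$. The limit has zero time derivative, so $z$ is an equilibrium. For a.e. $t$, all $t+s_k$ lie in $\mathcal T$ and $u(t+s_k)\to z$ in $C^1$ along the subsequence. Therefore $E(z)=\lim_{t\to\pm\infty}E(u(t))$, and (5) gives the last claim. ∎

## 3. The discrete flow

Suppose that $f$ and $\beta$ have been truncated, and put $g=f+\beta$. Then $E$ is bounded below, and its sublevel sets are bounded in $X$ and compact in $C[0,l]$.

For $\tau>0$ and $y\in X$, let $v=T_\tau y\in D$ be the unique solution of
$$v+\tau\big(Av+\beta(v)\big)=y+\tau g(\cdot,y). \tag{6}$$
It is the minimizer of a strictly convex coercive functional on $X$, and $\phi(v')\in C^1$. Put $T_0y=y$.

**Lemma 8.** *Let $\tau>0$.*

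*(a) $E(T_\tau y)+\tau^{-1}\|T_\tau y-y\|_2^2\le E(y)$.*

*(b) $T_\tau$ is injective and fixes every equilibrium.*

*(c) Give $Y=\{E\le e\}$ the uniform norm. The map $(\theta,y)\mapsto T_\theta y$ is continuous from $[0,1]\times Y$ to $Y$, and from $(0,1]\times Y$ to $C^1$.*

*(d) $w-T_\tau y\preceq w-y$ for every profile $w$.*

*Proof.* Write $v=T_\tau y$.

(a) The primitives of $\beta$ and of $g(x,\cdot)$ are convex. Hence
$$E(v)-E(y)\le\big(Av+\beta(v)-g(\cdot,y),\,v-y\big)_{L^2}=-\tau^{-1}\|v-y\|_2^2.$$

(b) The function $s\mapsto s+\tau g(x,s)$ is strictly increasing, so (6) determines $y$ from $v$. If $y$ is an equilibrium, then $v=y$ solves (6).

(c) Continuity at $\theta=0$ follows from (a). Let $(\theta_k,y_k)\to(\theta,y)$ with $\theta>0$. Then $T_{\theta_k}y_k$ eventually stays in some $D_R$. Every $C^1$ limit point solves (6) with step $\theta$, so it equals $T_\theta y$.

(d) Put $h=w-v$ and $q=\phi(w')-\phi(v')$. Then $q\in C^1$ has the sign of $h'$, and
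$$h-\tau q'+\tau\big(\beta(w)-\beta(v)\big)=w-y+\tau\big(g(\cdot,w)-g(\cdot,y)\big).$$
The right side has the sign of $w-y$. It suffices to find, in each component of $\{h\ne0\}$, a point where $w-y$ has the sign of $h$.

If the component contains $0$ or $l$, then $w-y=h$ at that point. Otherwise, say $h>0$ on the component. Then $h$ has an interior maximum there, at which $q=0$ and $q'\le0$. The left side is positive at this point, so $w-y>0$ there. The case $h<0$ is symmetric. ∎

**Passage to continuous time.** Let $\tau=\tau_k\to0$ and $u_k^n=T_\tau^ny_k$, where $E(y_k)\le e$. By (a), the iterates are bounded in $X$ and
$$\sum_{n\ge1}\tau^{-1}\|u_k^n-u_k^{n-1}\|_2^2\le C. \tag{7}$$
Hence $\sup_n\|u_k^n-u_k^{n-1}\|_\infty\to0$. Consequently, uniformly in $n$ and $x$,
$$\frac{u_k^n-u_k^{n-1}}\tau+Au_k^n-f(\cdot,u_k^n)=g(\cdot,u_k^{n-1})-g(\cdot,u_k^n)\to0. \tag{8}$$
Let $U_k=u_k^n$ on $((n-1)\tau,n\tau]$, with $U_k(0)=y_k$, and let $V_k$ be the piecewise linear interpolant. Lemma 6 applies to these maps and to their time translates.

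We now return to general $f$.

**Lemma 9.** *If $f$ is locally Lipschitz, then $w-u(t)\preceq w-u(s)$ for every orbit $u$, every profile $w$ and all $s<t$.*

*Proof.* Truncate above $\sup|u|$ and $\|w\|_\infty$, and start the scheme at $u(s)$. By forward uniqueness, the limit given by Lemma 6 is $u(s+\cdot)$. Apply Lemma 8(d) and (T1). ∎

## 4. A tangency lemma

The next lemma replaces the strict dropping of the zero number. It will give a priori bounds without any growth condition on $f$.

**Lemma 10.** *Let $y\in C^1[0,l]$, $x_0\in(0,l)$ and $y(x_0)\ne0$. Let $\mathcal P$ be the set of profiles with $w(x_0)=y(x_0)$, and suppose that they all have only simple zeros. Then $w-y\not\sim w$ for some $w\in\mathcal P$.*

*Proof.* Suppose that $w-y\sim w$ for all $w\in\mathcal P$. In particular, $w-y$ and $w$ have the same first sign and the same last sign. Let $\nu_L$ and $\nu_R$ denote $\nu$ on $[0,x_0]$ and $[x_0,l]$, and put
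$$L(w)=\nu_L(w-y)-\nu_L(w),\qquad R(w)=\nu_R(w-y)-\nu_R(w).$$
Since $w(x_0)\neq0$, we have $\nu(w)=\nu_L(w)+\nu_R(w)-1$. Also $\nu(w-y)\le\nu_L(w-y)+\nu_R(w-y)$, with equality if $x_0$ is a simple zero of $w-y$. Thus
$$L(w)+R(w)\ge-1,\quad\text{with equality if }w'(x_0)\ne y'(x_0). \tag{9}$$

For $\varepsilon\ne0$, choose $w_\varepsilon\in\mathcal P$ with $w_\varepsilon'(x_0)=y'(x_0)+\varepsilon$. On $[0,x_0]$ the functions $w_\varepsilon-y$ and $w_\varepsilon$ have the same first sign. Their last signs there are $-\operatorname{sgn}\varepsilon$ and $\operatorname{sgn}y(x_0)$. So the parity of $L(w_\varepsilon)$ changes with the sign of $\varepsilon$.

By (K), there are sequences $\varepsilon\to0^\pm$ along which $w_\varepsilon\to w^\pm\in\mathcal P$ in $C^1$. Let $w$ be either limit. We claim that eventually, along the corresponding sequence,
$$L(w)\le L(w_\varepsilon),\qquad R(w)\le R(w_\varepsilon). \tag{10}$$
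By (T1), $w-y\preceq w_\varepsilon-y$ on $[0,x_0]$. This proves the first inequality when $\nu_L(w_\varepsilon)=\nu_L(w)$.

Since the zeros of $w$ are simple, the only other possibility is that a zero enters through $x=0$. In that case $\nu_L(w_\varepsilon)=\nu_L(w)+1$, and $w_\varepsilon$ and $w$ have opposite first signs. So on $[0,x_0]$, either $w-y$ vanishes identically or its first sign is opposite to that of $w_\varepsilon-y$. Hence $\nu_L(w_\varepsilon-y)\ge\nu_L(w-y)+1$, and the first inequality holds again. The second is proved in the same way, using last signs.

Fix $\varepsilon_+>0>\varepsilon_-$ for which (10) holds. By parity, $L(w_{\varepsilon_+})\ne L(w_{\varepsilon_-})$. Say the first is smaller; otherwise exchange the roles of $+$ and $-$.

The profiles $w^+$ and $w^-$ have the same Cauchy data at $x_0$. So the function $\tilde w$ equal to $w^+$ on $[0,x_0]$ and to $w^-$ on $[x_0,l]$ lies in $\mathcal P$. But
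$$L(\tilde w)+R(\tilde w)\le L(w_{\varepsilon_+})+R(w_{\varepsilon_-})<L(w_{\varepsilon_-})+R(w_{\varepsilon_-})=-1,$$
which contradicts (9). ∎

## 5. Orbits between two equilibria

Let $v_0\ne v_1$ be equilibria such that $d=v_1-v_0$ has finite type $(j,\sigma)$. Let $\mathcal K$ be the $C^1$ closure of
$$\{y\in X\cap C^1[0,l]:\ y-v_0\sim v_1-y\sim d\}.$$
For $y\in\mathcal K$, comparing first signs gives
$$\sigma v_0'(0)\le\sigma y'(0)\le\sigma v_1'(0). \tag{11}$$

**Proposition 11.** *Let $0<\delta<\min(1,\|d\|_{C^1})$. There are an orbit $u$ and a set $\mathcal T\subset\mathbb R$ of full measure with the following properties.*

*(i) $u(t)\in\mathcal K$ for $t\in\mathcal T$. Hence $\alpha(u)\cup\omega(u)\subset\mathcal K$.*

*(ii) $\int_0^1\min(1,\|u(t)-v_0\|_{C^1})\,dt=\delta$.*

*(iii) Let $w$ be a profile with $w(0)=0$ and $w'(0)$ between $v_0'(0)$ and $v_1'(0)$. If $s\in\mathcal T$ and $w-u(s)$ has only simple zeros, then $w-u(t)\preceq w-u(s)$ for all $t>s$.*

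*Proof.* Choose
$$R_0>\max_i\|v_i\|_{C^1},\qquad R_1>\Gamma(R_0),\qquad M>\Gamma(R_1),$$
and truncate at $M$.

**Step 1: a linear test for sign changes.** For a positive $\rho\in C[0,l]$, put
$$\Theta y=\Big(\int_0^l\rho(x)\,x^i\,y(x)\,dx\Big)_{0\le i\le j-2}\in\mathbb R^{j-1}.$$
For $j=1$ this is the zero map. We have
$$\Theta y=0\ \text{ and }\ \nu(y)\le j-1\quad\Longrightarrow\quad y=0. \tag{12}$$
Indeed, if $1\le\nu(y)\le j-1$, there is a polynomial $P$ of degree $\nu(y)-1$ with $Py\ge0$ and $Py\not\equiv0$.

We can choose $\rho$ so that $\Theta d=0$. Otherwise the convex set $\{\Theta d:\rho>0\}$ misses the origin. Separation then gives a nonzero polynomial $P$ of degree at most $j-2$ with $\int\rho Pd\ge0$ for all $\rho>0$. Thus $Pd\ge0$, so $P$ changes sign at least $j-1$ times, which is impossible. Fix such a $\rho$.

**Step 2: a degree argument.** Write $d=d_1+\dots+d_j$, where $d_i$ equals $d$ on its $i$-th sign interval and vanishes elsewhere. For $\xi\in Q=[0,1]^j$, put
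$$\gamma(\xi)=v_0+\sum_i\xi_id_i.$$
Then $\gamma(0)=v_0$ and $\gamma(\mathbf 1)=v_1$, where $\mathbf 1=(1,\dots,1)$. On each sign interval, $\gamma(\xi)$ is a convex combination of $v_0$ and $v_1$. Hence $\|\gamma(\xi)\|_\infty,\|\gamma(\xi)'\|_\infty<R_0$, and $E$ is bounded on $\gamma(Q)$.

For an integer $k\geq1$, let $\tau=1/k$ and $N=k^2$. Define
$$\chi(\xi)=\tau\sum_{n=N+1}^{N+k}\min\big(1,\|T_\tau^n\gamma(\xi)-v_0\|_{C^1}\big)-\delta,$$
and, for $0\le\theta\le\tau$,
$$H_\theta(\xi)=\Theta\big(T_\theta^{3N}\gamma(\xi)-v_0\big)=-\Theta\big(v_1-T_\theta^{3N}\gamma(\xi)\big).$$
These maps are continuous by Lemma 8(c), and $\chi(0)<0<\chi(\mathbf 1)$.

We claim that on $\partial Q$ the map $H_\theta$ vanishes only at $0$ and $\mathbf 1$. Suppose $H_\theta(\xi)=0$ and some $\xi_i=0$. Then $\nu(\gamma(\xi)-v_0)\le j-1$. Lemma 8(d) and (12) give $T_\theta^{3N}\gamma(\xi)=v_0$. By injectivity, $\gamma(\xi)=v_0$, so $\xi=0$. If instead some $\xi_i=1$, the same argument applied to $v_1-\gamma(\xi)$ gives $\xi=\mathbf 1$.

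It follows that $(H_\tau,\chi):Q\to\mathbb R^j$ is homotopic, without zeros on $\partial Q$, first to $(H_0,\chi)$ and then linearly to the affine map
$$\xi\mapsto\Big(\sum_i\xi_i\Theta d_i,\ \sum_i\xi_i-\frac j2\Big).$$
This map vanishes at the centre of $Q$. If $\xi\in\mathbb R^j$ and $\sum\xi_i\Theta d_i=0$, then (12) applied to $\sum(\xi_i-\xi_1)d_i$ shows that $\xi\in\mathbb R\mathbf 1$. So the affine map is invertible, and its Brouwer degree is $\pm1$.

Hence some $\xi$ in the interior of $Q$ satisfies $H_\tau(\xi)=0$ and $\chi(\xi)=0$. Put $u_k^n=T_\tau^n\gamma(\xi)$. By injectivity, $u_k^{3N}\ne v_0$, so $\nu(u_k^{3N}-v_0)\ge j$ by (12). For $0\le n\le3N$,
$$u_k^{3N}-v_0\preceq u_k^n-v_0\preceq u_k^0-v_0\sim d,$$
and therefore $u_k^n-v_0\sim d$. Likewise $v_1-u_k^n\sim d$. Thus $u_k^n\in\mathcal K$ for $1\le n\le3N$.

**Step 3: the truncation is not reached.** By (7), there is $m=m_k\in(2N,3N]$ with
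$$\|(u_k^m-u_k^{m-1})/\tau\|_2^2\le C/(N\tau)=C/k.$$
By (8), the sequence $u_k^{m_k}$ is precompact in $C^1$, and its limit points are equilibria of the truncated equation. By (11) and (4), these have $C^1$ norm at most $\Gamma(R_0)$. So $\|u_k^{m_k}\|_{C^1}<R_1$ for large $k$.

For such $k$, suppose that $|u_k^n(x_0)|>\Gamma(R_1)$ for some $x_0$ and some $1\le n\le m_k$. Let $w$ be any profile of the truncated equation with $w(x_0)=u_k^n(x_0)$. By (4), $\max(|w|,|w'|)>R_1$ everywhere. By (T3) and Lemma 8(d),
$$w\sim w-u_k^{m_k}\preceq w-u_k^n\preceq w-u_k^0\sim w.$$
This contradicts Lemma 10 for the truncated equation. Hence $\|u_k^n\|_\infty<M$ for $0\le n\le2N$.

**Step 4: the limit.** Translate the interpolants so that $u_k^n$ corresponds to time $(n-N)\tau$, and restrict them to $[-k,k]$. Lemma 6 gives an orbit $u$, which solves the original equation by Step 3. Let $\mathcal T$ be the set of times at which $U_k(t)\to u(t)$ in $C^1$.

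Property (i) follows from Step 2 and Lemma 7. Property (ii) follows from $\chi(\xi)=0$ by dominated convergence.

In (iii) we have $\|w\|_\infty\le\Gamma(R_0)<M$, so $w$ is also a profile of the truncated equation. For large $k$, Lemma 8(d) and (T2) give
$$w-U_k(t)\preceq w-U_k(s)\sim w-u(s).$$
Now apply (T1). ∎

## 6. Proofs of the theorems

### Proof of Theorem 4

Let $v_0,v_1$ be adjacent. By (U), $d=v_1-v_0$ has finite type. An equilibrium $z\in\mathcal K\setminus\{v_0,v_1\}$ would satisfy $z-v_0\sim v_1-z\sim d$, by (U) and (T2). So the only equilibria in $\mathcal K$ are $v_0$ and $v_1$.

The orbit of Proposition 11 is then nonconstant by (ii). By Lemma 7, its limit sets are $\{v_0\}$ and $\{v_1\}$, in order of decreasing energy.

Conversely, let $f$ be locally Lipschitz and let $u$ run from $v_0$ to $v_1$. Suppose that an equilibrium $z$ satisfies $z-v_0\sim v_1-z\sim d$. By Lemma 7 and (T2), $z-u(s)\sim d$ for some $s$. Lemma 9 and (T1) give $z-v_1\preceq d$. Thus $-d\preceq d$, which is false. ∎

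### Proof of Theorem 2

We begin with two facts about shots.

**Fact 1.** *The shots with slopes in a given interval form a connected subset of $C^1$. Among shots, being fast and being slow are open conditions.*

For a bounded continuous vector field, the solutions of a Cauchy problem on a compact interval form a continuum in the uniform norm (the Kneser–Hukuhara theorem; see [A]). By (4), this applies to the system for $(w,\phi(w'))$ after a cutoff. So the shots of a fixed slope form a continuum. By (K), it depends upper semicontinuously on the slope, which gives connectedness. Openness holds because all zeros are simple.

**Fact 2.** *Let $\Sigma\subset S_j^\sigma$ be compact in $C^1$. There is $\eta>0$ such that, for every $z\in\Sigma$ and every shot $w$ of slope less than $\eta$, the function $w-z$ has only simple zeros, and*
$$w-z\preceq w\ \Rightarrow\ w\text{ is fast},\qquad w\preceq w-z\ \Rightarrow\ w\text{ is slow}. \tag{13}$$

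By (K) and (Z), $\|w\|_{C^1}\to0$ as the slope tends to $0$. So for small $\eta$, the function $w-z$ has only simple zeros and first sign $-\sigma$. Moreover $\nu(w-z)\in\{j,j+1\}$, and $\nu(w-z)=j$ if $w(l)=0$.

Since $w$ has first sign $\sigma$, either relation in (13) forces a strict inequality between the values of $\nu$. In the first case $\nu(w)\ge j+1$, so $w$ is fast. In the second case $\nu(w)\le j$, and $\nu(w)\le j-1$ if $w(l)=0$, so $w$ is slow.

**Part (a).** Write $c=c_j^\sigma$ and $\hat S=\hat S_j^\sigma$. By (K), (Z) and (T2), the set $\hat S$ is nonempty and compact in $C^1$. No shot of slope less than $c$ lies in $S_j^\sigma$. By Fact 1, these shots are all fast or all slow.

Apply Fact 2 with $\Sigma=\hat S$, and fix a shot $w$ of slope less than $\min(\eta,c)$. By (T2), choose $0<\delta<\min(1,c)$ so that $w-y$ has only simple zeros and $w-y\sim w$ whenever $y\in X\cap C^1$ and $\|y\|_{C^1}\le\delta$.

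Apply Proposition 11 with $v_0=0$ and $v_1\in\hat S$. By (Z), (T2) and (11), every nonzero equilibrium in $\mathcal K$ lies in $\hat S$. Each limit set of $u$, being connected, is therefore $\{0\}$ or a subset of $\hat S$.

By (ii) and the choice of $\delta$, the orbit is nonconstant. So its limit sets are not both $\{0\}$. Also by (ii), there is $t_0\in\mathcal T$ with $\|u(t_0)\|_{C^1}\le\delta$.

Suppose that $\omega(u)$ contains some $z\in\hat S$. Then (iii) and (T1) give
$$w-z\preceq w-u(t_0)\sim w,$$
so $w$ is fast.

Suppose that $\alpha(u)$ contains some $z\in\hat S$. By Lemma 7 and (T2), there is $s<t_0$ in $\mathcal T$ such that $w-u(s)$ has only simple zeros and $w-u(s)\sim w-z$. Then (iii) gives
$$w\sim w-u(t_0)\preceq w-z,$$
so $w$ is slow.

A shot cannot be both fast and slow. Hence exactly one limit set is $\{0\}$, and the direction is as stated.

**Part (b).** Let $z\in S_j^\sigma$ lie in the nonzero limit set. Apply Fact 2 with $\Sigma=\{z\}$, and let $w$ be any shot of slope less than $\eta$.

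If $\alpha(u)=\{0\}$, then $w-u(s)\sim w$ for some $s$, by Lemma 7 and (T2). Lemma 9 and (T1) give $w-z\preceq w$, so $w$ is fast.

If $\omega(u)=\{0\}$, then $w-u(s)\sim w-z$ for some $s$. In the same way $w\preceq w-z$, so $w$ is slow.

In both cases $\eta\le c_j^\sigma\le|z'(0)|$, and the direction agrees with (a). ∎

### Proof of Theorem 3

We use the standard generalized Prüfer transformation [DR, Ch. 1]. Let $\sin_p$ solve
$$(\phi(y'))'+(p-1)\phi(y)=0,\qquad y(0)=0,\quad y'(0)=1,$$
and let $\pi_p$ be its first positive zero. For a shot $w$, write
$$\sigma w=r\sin_p\vartheta,\qquad \sigma w'=r\sin_p'\vartheta,\qquad r^p=|w|^p+|w'|^p>0,\qquad\vartheta(0)=0.$$
Then
$$\vartheta'=1-|\sin_p\vartheta|^p+\frac{w\,f(x,w)}{(p-1)r^p}.$$
The angle crosses multiples of $\pi_p$ only upwards. So $w$ is fast if $\vartheta(l)>j\pi_p$, and slow if $\vartheta(l)<j\pi_p$.

For $f=m(x)\phi(s)$, the angle $\vartheta_m$ solves
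$$\vartheta_m'=1+\Big(\frac{m(x)}{p-1}-1\Big)|\sin_p\vartheta_m|^p,$$
whose right side is Lipschitz in the angle. By comparison, $\vartheta_m(l)<\vartheta_{\tilde m}(l)$ whenever $m\le\tilde m$ and $m\not\equiv\tilde m$. The eigenvalue $\mu_j(m)$ is determined by $\vartheta_{m+\mu_j(m)}(l)=j\pi_p$.

In case (a), we therefore have $\vartheta_b(l)<j\pi_p<\vartheta_a(l)$.

Shots of small slope are uniformly small. They satisfy $\vartheta(l)\ge\vartheta_a(l)$, so they are fast.

As the slope tends to infinity, $\min r\to\infty$ by (4). Since $sf(x,s)\le b(x)|s|^p+C$ for all $s$, comparison gives $\vartheta(l)\le\vartheta_b(l)+o(1)$. So shots of large slope are slow.

By Fact 1, some shot is neither fast nor slow. Thus $0<c_j^\sigma<\infty$, and Theorem 2(a) applies. Case (b) is the same with the inequalities reversed. ∎

### Proof of Theorem 1

Under (CM) we have $|f|\le C|s|^{p-1}$ and (3), so (M), (G) and (Z) hold.

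Let $k_\infty<j\le k_0$. Then $f_\infty\le\lambda_j\le f_0$, and each inequality is strict somewhere. By the strict comparison above, $\mu_j(f_0)<0<\mu_j(f_\infty)$. Apply Theorem 3(a) with $a=f_0-\varepsilon$ and $b=f_\infty+\varepsilon$, for small $\varepsilon>0$.

If $k_0<j\le k_\infty$, apply Theorem 3(b) with $a=f_0+\varepsilon$ and $b=f_\infty-\varepsilon$.

Theorem 2(b) excludes the opposite direction, and Lemma 5 gives the last assertion. ∎

## 7. Sharpness, and a complete connection graph

Let $p\ge2$ and let $f(s)=h(|s|)\phi(s)$ be locally Lipschitz. Assume that $h$ is continuous and strictly monotone on $[0,\infty)$, and positive on $(0,\infty)$. By Section 2.1, conditions (M), (G), (Z) and (U) hold.

The quantity $\frac{p-1}p|w'|^p+F(w)$ is a first integral of (2). So a nonzero equilibrium of amplitude $m$ consists of congruent arches of length
$$2\int_0^1\Big(\frac p{p-1}\int_y^1h(mz)z^{p-1}dz\Big)^{-1/p}dy.$$
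This length is strictly monotone in $m$. The same expression equals $l/j$ when $h$ is replaced by the constant $\lambda_j$. Hence $S_j^\pm=\{\pm e_j\}$ for a single function $e_j$ if $\lambda_j$ lies strictly between $h(0)$ and $h(\infty)$. Otherwise $S_j^\pm$ is empty.

Choose positive values $h(0)\in(\lambda_{k_0},\lambda_{k_0+1})$ and $h(\infty)\in(\lambda_{k_\infty},\lambda_{k_\infty+1})$, with $p>2$. Then (CM) holds and there are exactly $2|k_0-k_\infty|$ nonzero equilibria. So the number of equilibria that Theorem 1 connects with $0$ cannot be increased.

Theorem 4 also gives all other connections in this family. Let $v,y$ be equilibria with $\|v\|_\infty>\|y\|_\infty$. The first integral shows that $v-\theta y$ has no multiple zero for $0\le\theta\le1$. Thus $v-y\sim v$ by (T2).

Now suppose that an equilibrium $z$ satisfies $z-y\sim v$. If $\|z\|_\infty>\|y\|_\infty$, then $z\sim v$, so $z=v$. Otherwise $z-y\sim-y$, which is impossible because $\nu(y)\ne\nu(v)$. Hence $v$ and $y$ are adjacent. The equilibria $e_j$ and $-e_j$ are not adjacent, as $z=0$ shows.

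Lemma 9 with $w=0$ and Theorem 3 give the directions. The heteroclinic connections are exactly the following:

- from each of $\pm e_j$ to each of $\pm e_i$, for $i<j$;
- from $0$ to every $\pm e_j$, if $h$ is decreasing;
- from every $\pm e_j$ to $0$, if $h$ is increasing.

This includes $f(s)=|s|^{q-2}s$ for every $q>p$.

## References

[A] N. Aronszajn, Le correspondant topologique de l'unicité dans la théorie des équations différentielles, *Ann. of Math.* 43 (1942).

[B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BF] P. Brunovský, B. Fiedler, Connecting orbits in scalar reaction diffusion equations, *Dynamics Reported* 1 (1988); Part II, *J. Differential Equations* 81 (1989).

[CM] A. Ćwiszewski, M. Maciejewski, Stationary solutions and connecting orbits for $p$-Laplace equation, arXiv:1603.06718.

[DH] E. N. Dancer, P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, *J. Reine Angew. Math.* 419 (1991).

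[DM] G. Dai, R. Ma, Unilateral global bifurcation phenomena and nodal solutions for $p$-Laplacian, *J. Differential Equations* 252 (2012).

[DR] O. Došlý, P. Řehák, *Half-Linear Differential Equations*, Elsevier, 2005.

[E] D. J. Eyre, Unconditionally gradient stable time marching the Cahn–Hilliard equation, *MRS Symp. Proc.* 529 (1998).

[FR] B. Fiedler, C. Rocha, Heteroclinic orbits of semilinear parabolic equations, *J. Differential Equations* 125 (1996).

[GB] C. B. Gentile, S. M. Bruschi, Lap number properties for $p$-Laplacian problems investigated by Lyapunov methods, *Nonlinear Anal.* 66 (2007).

[H] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[L] P. Lappicy, Sturm attractors for quasilinear parabolic equations, arXiv:1805.00589; Sturm attractors for fully nonlinear parabolic equations, arXiv:2105.08241.

[LB] P. Lappicy, E. Beatriz, An energy formula for fully nonlinear degenerate parabolic equations in one spatial dimension, arXiv:2201.04215.

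[NT] Y. Naito, S. Tanaka, Sharp conditions for the existence of sign-changing solutions to equations involving the one-dimensional $p$-Laplacian, *Nonlinear Anal.* 69 (2008).

[TY] S. Takeuchi, Y. Yamada, Asymptotic properties of a reaction-diffusion equation with degenerate $p$-Laplacian, *Nonlinear Anal.* 42 (2000).

[W] M. Wolfrum, A sequence of order relations: encoding heteroclinic connections in scalar parabolic PDE, *J. Differential Equations* 183 (2002).
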